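\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hamilton $\ell$-cycles in quasirandom $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aigner-Horev and Levy showed that in cherry-quasirandom $3$-graphs, arbitrarily small density and arbitrarily small linear minimum codegree force a tight Hamilton cycle. We determine all theorems of this form. For every uniformity $k$, overlap $\ell$, type of minimum degree, and notion of denseness given by a set system on $[k]$, we decide for which orders $n$ such conditions force a Hamilton $\ell$-cycle. The answer is the multiples of $k-\ell$, or only the multiples of $k$, or no large $n$ at all.

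For every $\ell\ge2$ we also find the optimal density for a maximal notion under which small density does not suffice. If the cycle is tight or $k-\ell$ does not divide $k$, we determine, for every smaller density, the asymptotic number of edges that restores Hamiltonicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ makes a graph on $n\ge3$ vertices Hamiltonian. Many hypergraph analogues are known, see, e.g.,~\cite{KMO,RRRSS,RRS}. Their extremal examples distribute their edges very unevenly. This paper concerns what remains of the degree condition once such examples are excluded.

Fix integers $k\ge3$ and $1\le\ell<k$, and put
$$b:=k-\ell.$$
An \emph{$\ell$-path} in a $k$-uniform hypergraph ($k$-graph) $H=(V,E)$ is a sequence of distinct vertices $v_1,\dots,v_{\ell+mb}$ such that $\{v_{jb+1},\dots,v_{jb+k}\}\in E$ for $0\le j<m$. Its \emph{ends} are the ordered tuples of its first $\ell$ and of its last $\ell$ vertices; the other vertices are \emph{inner}. An \emph{$\ell$-cycle} is defined in the same way on a cyclic sequence of $mb$ vertices. Thus a \emph{Hamilton} $\ell$-cycle, one using all $n=|V|$ vertices, requires $b\mid n$. The cases $\ell=1$ and $\ell=k-1$ are called \emph{loose} and \emph{tight}. We write $\delta_i(H)$ for the least number of edges containing a set of $i$ vertices. By averaging, a bound $\delta_i(H)\ge\alpha\binom{n-i}{k-i}$ passes from $i$ to all smaller indices.

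We use the notions of denseness from~\cite{Mantel}. An \emph{ordered edge} is a tuple $x\in V^k$ whose entries form an edge. Let $\Q$ be a family of subsets of $[k]$. A \emph{$\Q$-set} is a set of the form
$$K=\{x\in V^k: x|_Q\in G_Q\text{ for all }Q\in\Q\},\qquad\text{where } G_Q\subseteq V^Q.$$
The $k$-graph $H$ is \emph{$(\rho,d)_\Q$-dense} if every $\Q$-set $K$ contains at least $d|K|-\rho n^k$ ordered edges. Permuting $[k]$ does not change this notion. We say that $\Q$ \emph{covers} a set $A\subseteq[k]$ if $A$ lies in a member of $\Q$. Any list of conditions on $x$, each involving only a covered set of coordinates, defines a $\Q$-set.

Lenz, Mubayi, and Mycroft~\cite{LMM} proved that when $\Q$ consists of the singletons, any positive density and any positive relative minimum $1$-degree force a loose Hamilton cycle. They showed that this fails for tight cycles, and raised the question of what happens for $\ell\ge2$. Conditions in which any positive constants suffice are called \emph{degenerate}. The first degenerate result for tight cycles is due to Aigner-Horev and Levy, and concerns the \emph{cherry} $\{\{1,2\},\{2,3\}\}$.

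\begin{theorem}[\cite{AHL}]\label{thm:AHL}
Let $\Q$ be the cherry. For all $d,\alpha\in(0,1]$ there is $\rho>0$ such that every $(\rho,d)_\Q$-dense $3$-graph $H$ of sufficiently large order $n$ with $\delta_2(H)\ge\alpha(n-2)$ has a tight Hamilton cycle.
\end{theorem}

They conjectured that $\delta_1(H)\ge\alpha\binom{n-1}2$ is enough, which was confirmed by Gan and Han~\cite{GH} and by Ara\'ujo, Piga, and Schacht~\cite{APS1}. The latter authors~\cite{APS2} recently extended this to tight cycles in $k$-graphs, whenever $\Q$ contains two sets of size $k-1$. They also proved that if $\Q$ consists of one $(k-1)$-set and all $(k-2)$-sets, then the optimal density is $2^{1-k}$; the case $k=3$ is in~\cite{APS1}.

For general $\ell$, Han, Shu, and Wang~\cite{HSW} settled the case where $\Q$ consists of the singletons. In particular, they proved that if $b\nmid k$, then degenerate conditions on the density and on $\delta_{\ell+1}$ suffice, whereas for $\ell\ge2$ one cannot use $\delta_\ell$ instead. Non-degenerate thresholds for tight cycles in $3$-graphs under this notion were obtained in~\cite{CHL,LWZ,Shu}.

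\subsection{Our results}

Our first result determines all degenerate theorems, for all $k$, $\ell$, $\Q$, and all types of degree. Call $\Q$ \emph{spanning} if it covers every singleton.

\begin{definition}
If $b\nmid k$, then $\Q$ is \emph{$\ell$-linking} if it covers two distinct $\ell$-sets. If $b\mid k$, then $\Q$ is \emph{$\ell$-linking} if it covers two $\ell$-sets whose union is $[k]$.
\end{definition}

Let $\mathcal N\subseteq\mathbb N$. The pair $(\Q,i)$ \emph{forces} Hamilton $\ell$-cycles on $\mathcal N$ if for all $d,\alpha\in(0,1]$ there is $\rho>0$ such that, for all sufficiently large $n\in\mathcal N$, every $n$-vertex $(\rho,d)_\Q$-dense $k$-graph $H$ with $\delta_i(H)\ge\alpha\binom{n-i}{k-i}$ has a Hamilton $\ell$-cycle. It \emph{fails} on $\mathcal N$ if there are $d,\alpha>0$ such that, for every $\rho>0$ and \emph{every} sufficiently large $n\in\mathcal N$, some such $k$-graph has none.

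\begin{theorem}\label{thm:main}
Let $k\ge3$, let $i,\ell\in[k-1]$, and let $\Q$ be a family of subsets of $[k]$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Suppose that $\Q$ is spanning, and that either $\Q$ is $\ell$-linking, or $b\nmid k$ and $i>\ell$. Then $(\Q,i)$ forces Hamilton $\ell$-cycles on the multiples of $b$.
\item Suppose that $\Q$ is spanning and covers an $\ell$-set but is not $\ell$-linking, that $b\mid k$, and that $i>\ell$. Then $(\Q,i)$ forces Hamilton $\ell$-cycles on the multiples of $k$, and fails on all other integers.
\item In every remaining case, $(\Q,i)$ fails on $\mathbb N$.
\end{enumerate}
\end{theorem}

Part~(i) contains Theorem~\ref{thm:AHL} and all the degenerate results quoted above. Those results treat loose cycles, tight cycles, or the family of singletons. What is new here is the range $2\le\ell\le k-2$ with arbitrary $\Q$. For instance, denseness with respect to all $\ell$-sets always suffices, even with only a $1$-degree condition.

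The behaviour in part~(ii) occurs in none of the earlier settings. As an example, take $k=4$, $\ell=2$, and linear minimum codegree. Then $\{\{1,2\},\{3,4\}\}$ forces Hamiltonicity for all large even $n$, the family $\{\{1,2\},\{3\},\{4\}\}$ does so exactly when $4\mid n$, and the singletons never do.

Our second result gives the optimal density at the boundary of the degenerate range. For $\ell\ge2$ let $N:=\binom k\ell$, and set
\begin{align*}
\Q_\ell&:=\{[\ell]\}\cup\tbinom{[k]}{\ell-1}, & f&:=N-1, &&\text{if } b\nmid k,\\
\Q_\ell&:=\{[k-1]\}\cup\tbinom{[k]}{\ell-1}, & f&:=\frac{\ell}{b}\cdot\frac{k!}{b!^{k/b}\,(k/b)!}, &&\text{if } b\mid k.
\end{align*}
The family $\Q_\ell$ is not $\ell$-linking, but becomes so when any uncovered set is added.

\begin{theorem}\label{thm:sharp}
Let $2\le\ell<k$. For all $d>2^{-f}$ and $\alpha>0$ there is $\rho>0$ such that the following holds for all sufficiently large $n$ divisible by $b$. Every $n$-vertex $(\rho,d)_{\Q_\ell}$-dense $k$-graph $H$ with $\delta_1(H)\ge\alpha\binom{n-1}{k-1}$ has a Hamilton $\ell$-cycle. The statement is false for $d=2^{-f}$.
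\end{theorem}

For $\ell=k-1$ we have $f=k-1$, and this is the main theorem of~\cite{APS2}. Our third result goes below the critical density, for tight cycles as well.

\begin{theorem}\label{thm:below}
Let $2\le\ell<k$, where $\ell=k-1$ or $b\nmid k$. Let $s\in(0,1/2]$ and $d=s^{N-1}$. For all $\alpha,\eps>0$ there is $\rho>0$ such that the following holds for all sufficiently large $n$ divisible by $b$. Every $n$-vertex $(\rho,d)_{\Q_\ell}$-dense $k$-graph $H$ with
$$\delta_1(H)\ge\alpha\binom{n-1}{k-1}\qquad\text{and}\qquad e(H)\ge\big(s^N+(1-s)^N+\eps\big)\binom nk$$
has a Hamilton $\ell$-cycle. For every $s$, the constant $s^N+(1-s)^N$ is best possible.
\end{theorem}

The extremal examples have relative minimum $1$-degree $\min\{s^{\binom{k-1}\ell},s^N+(1-s)^N\}-o(1)$. Hence $s^N+(1-s)^N$ is also the minimum $1$-degree threshold whenever it is at most $s^{\binom{k-1}{\ell}}$. For tight cycles with $k\ge4$, this includes all densities $((\ln k)/k)^{k-1}\le d\le 2^{1-k}$.

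\medskip\noindent\textsc{Open problems.}
We do not determine the optimal density for every family that is not $\ell$-linking; for tight cycles this includes~\cite[Question~2.7]{APS2}. Nor do we determine the minimum $1$-degree threshold in Theorem~\ref{thm:below} for small $s$.

\subsection{Our approach}

We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. Reductions of Hamiltonicity to a global connecting property appear in~\cite{HSW,APS2}. Global connectivity can fail in Theorem~\ref{thm:main}(ii), so we carry out the whole construction inside a single component.

We argue with sequences. From now on $H=H_n$ is a sequence of $k$-graphs whose order $n$ tends to infinity. Sets attached to $H$ may depend on $n$, constants do not, and assertions are made for all sufficiently large $n$. Put
$$q:=\begin{cases}b&\text{if }b\nmid k,\\ k&\text{if }b\mid k,\end{cases}\qquad h:=q/b,$$
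and let $g$ be the unique multiple of $b$ with $\ell\le g\le k-1$. Note that $g=\ell$ if $b\mid k$. The \emph{head} and \emph{tail} of a $k$-tuple are the tuples of its first and of its last $\ell$ entries. Given $C\subseteq V^\ell$, let $D$ be the set of ordered edges $x$ for which both $(x_1,\dots,x_\ell)$ and $(x_{g-\ell+1},\dots,x_g)$ lie in $C$. For $v\in V$, let $D_v:=\{x\in V^{k-1}:(x,v)\in D\}$.

\begin{definition}
The set $C$ is a \emph{frame} if there are constants $L,\xi,\eta>0$ such that:
\begin{enumerate}[label=\upshape(F.\arabic*)]
\item For any disjoint $y,y'\in C$ there are $\xi n$ $\ell$-paths from $y$ to $y'$ with pairwise disjoint sets of at most $L$ inner vertices, each having a number of edges divisible by $h$.
\item For every $\gamma>0$ there is $\beta>0$ such that $|D\cap(X_1\times\dots\times X_k)|\ge\beta n^k$ whenever $X_1,\dots,X_k\subseteq V$ have size at least $\gamma n$.
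\item $|D_v|\ge\eta n^{k-1}$ for every $v\in V$.
\end{enumerate}
It is \emph{aperiodic} if \textup{(F.1)} holds for every prescribed residue modulo $h$ of the number of edges.
\end{definition}

A \emph{$C$-path} is an $\ell$-path with disjoint ends, both in $C$, whose number of edges is divisible by $h$. The last condition says that its order is congruent to $\ell$ modulo $q$. The positive assertions of our theorems rest on three lemmas.

\begin{lemma}[Connecting lemma]\label{lem:connect}
Suppose that $H$ meets the density and degree assumptions of Theorem~\ref{thm:main}\textup{(i)}, Theorem~\ref{thm:sharp}, or Theorem~\ref{thm:below} \textup{(}including its bound on $e(H)$\textup{)}, with $\rho=o(1)$ and the other constants fixed. Then a subsequence has an aperiodic frame. Under the assumptions of Theorem~\ref{thm:main}\textup{(ii)}, a subsequence has a frame.
\end{lemma}

\begin{lemma}[Absorbing-path lemma]\label{lem:absorb}
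Let $C$ be a frame and $\kappa>0$. There are $\mu>0$ and a $C$-path $A$ on at most $\kappa n$ vertices with the following property. For every $U\subseteq V\setminus V(A)$ with $|U|\le\mu n$ and $|U|$ divisible by $q$, there is an $\ell$-path with vertex set $V(A)\cup U$ and the same ends as $A$.
\end{lemma}

\begin{lemma}[Path-cover lemma]\label{lem:cover}
Let $C$ be a frame and $\zeta>0$. There is a constant $M$ such that every $X\subseteq V$ contains at most $M$ disjoint $C$-paths covering all but at most $\zeta n$ of its vertices.
\end{lemma}

These are proved in \S\S\ref{sec:positive}--\ref{sec:cover}. The negative assertions are proved in \S\ref{sec:constructions}, and the theorems are deduced in \S\ref{sec:proofs}.

\section{Tuples with positive degree}\label{sec:positive}

In this section and the next, $H$ is as in Lemma~\ref{lem:connect}. In all cases $\Q$ is spanning, $\delta_1(H)=\Omega(n^{k-1})$, and either $i>\ell$ or $\Q$ covers an $\ell$-set. It follows that for some $c_0>0$,
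\begin{equation}\label{eq:deg}
\text{all but $o(n^\ell)$ tuples in $V^\ell$ are heads of at least $2c_0n^b$ ordered edges.}
\end{equation}
This is clear if $i>\ell$. Otherwise, let $P$ be the set of tuples that are heads of fewer than $dn^b/2$ ordered edges. Denseness applied to $P\times V^b$ gives $d|P|n^b/2\le\rho n^k$, as required.

Define a directed multigraph $\Gamma$ on the set $V^\ell\times\Z_h$ of \emph{states}. Each ordered edge with head $y$ and tail $y'$ contributes the arcs $(y,r)\to(y',r+1)$ for $r\in\Z_h$. At every state the in-degree equals the out-degree, and is at most $n^b$. Consequently, as many arcs enter any set of states as leave it. A walk of length $j$ corresponds to a sequence of $\ell+jb$ vertices, which is an $\ell$-path if they are distinct. For $j\ge\ell$, say that one state \emph{$(j,\xi)$-reaches} another if at least $\xi n^{jb-\ell}$ walks of length $j$ lead from the first to the second.

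A set $S=S_n$ of states, defined along some subsequence, is \emph{closed} if $o(n^k)$ arcs leave it and $|S|/n^\ell$ tends to a positive limit, its \emph{weight}. The set of all states is closed. Put $\gamma_0:=c_0^\ell/2$.

\begin{lemma}\label{lem:good}
Every closed set $S$ has a subset $G$ with $|S\setminus G|=o(n^\ell)$ such that each state of $G$ $(\ell,\gamma_0)$-reaches at least $\gamma_0n^\ell$ states of $S$, and is $(\ell,\gamma_0)$-reached by at least $\gamma_0n^\ell$ states of $S$. In particular, $S$ has weight at least $\gamma_0$.
\end{lemma}

\begin{proof}
Let $G_0:=S$. Let $G_{j+1}$ consist of the states of $S$ with at least $c_0n^b$ arcs to $G_j$ and at least $c_0n^b$ arcs from $G_j$. If $|S\setminus G_j|=o(n^\ell)$, then only $o(n^k)$ arcs join a state of $S$ to a state outside $G_j$, in either direction. By~\eqref{eq:deg}, this gives $|S\setminus G_{j+1}|=o(n^\ell)$. Take $G:=G_\ell$.

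Each state of $G$ starts at least $2\gamma_0n^{\ell b}$ walks of length $\ell$ that end in $S$. There are at most $n^\ell$ possible final states, and each ends at most $n^{\ell b-\ell}$ of these walks. Those that are not $(\ell,\gamma_0)$-reached end at most $\gamma_0n^{\ell b}$ walks in total. So at least $\gamma_0n^\ell$ states are $(\ell,\gamma_0)$-reached. The reverse direction is symmetric.
\end{proof}

\section{The connecting lemma}

\subsection{Components}

By Lemma~\ref{lem:good}, the infimum of the weights of closed sets, over all subsequences, is positive. Fix a closed set $S$ whose weight is less than twice this infimum, pass to its subsequence, and let $G$ be given by Lemma~\ref{lem:good}.

\begin{lemma}\label{lem:component}
There are $L,\xi>0$ such that the following holds whenever $(y,r),(y',r')\in G$ and $y,y'$ are disjoint. There are $\xi n$ $\ell$-paths from $y$ to $y'$ with pairwise disjoint sets of at most $L$ inner vertices, each having $r'-r$ edges modulo $h$.
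\end{lemma}

\begin{proof}
There is $\zeta\in(0,1)$ such that every $R\subseteq S$ with $|R|,|S\setminus R|\ge\gamma_0n^\ell/2$ sends at least $\zeta n^k$ arcs to $S\setminus R$. Otherwise, along a subsequence, only $o(n^k)$ arcs leave some such $R$, and hence only $o(n^k)$ enter it. Then $R$ and $S\setminus R$ are both closed along a further subsequence, contrary to the choice of $S$.

Put $\xi_0:=\gamma_0$ and $\xi_{j+1}:=\zeta\xi_j/(2h(j+1))$. Let $R_j$ be the set of states of $S$ that are $(a,\xi_j)$-reached by $(y,r)$ for some $\ell\le a\le\ell+j$. Then $R_j\subseteq R_{j+1}$ and $|R_0|\ge\gamma_0n^\ell$.

Suppose that $|S\setminus R_j|\ge\gamma_0n^\ell/2$. There are $hn^\ell$ states, each of in-degree at most $n^b$. Hence at least $\zeta n^\ell/2$ states of $S\setminus R_j$ receive at least $\zeta n^b/(2h)$ arcs from $R_j$. By the pigeonhole principle on $a$, they all lie in $R_{j+1}$. It follows that $|S\setminus R_J|<\gamma_0n^\ell/2$ for $J:=\lceil 2h/\zeta\rceil$.

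Thus at least $\gamma_0n^\ell/2$ states of $R_J$ $(\ell,\gamma_0)$-reach $(y',r')$. For some $a$, the number of walks of length $a+\ell$ from $(y,r)$ to $(y',r')$ is therefore at least
$$\frac{\gamma_0n^\ell}{2(J+1)}\cdot\xi_Jn^{ab-\ell}\cdot\gamma_0n^{\ell b-\ell}=\Omega(n^m),$$
where $m=(a+\ell)b-\ell\ge1$ is the number of inner vertices, which is bounded. Only $O(n^{m-1})$ of these walks repeat a vertex, and each vertex is inner in $O(n^{m-1})$ of them. We can thus select $\Omega(n)$ paths greedily. None of the constants depends on the two states.
\end{proof}

Call $S$ \emph{full} if it misses only $o(n^\ell)$ states. In that case
\begin{equation}\label{eq:full}
C:=\{y:(y,r)\in G\text{ for all }r\in\Z_h\}\text{ is an aperiodic frame.}
\end{equation}
Indeed, Lemma~\ref{lem:component} gives (F.1) for every residue. Since $C$ misses $o(n^\ell)$ tuples, $D$ misses $o(n^k)$ ordered edges, and (F.2) follows as $\Q$ is spanning. Since $g<k$, the conditions defining $D$ exclude only $o(n^{k-1})$ choices of the first $k-1$ entries. So (F.3) follows from $\delta_1(H)=\Omega(n^{k-1})$.

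\subsection{Words and labels}

A word over the alphabet $[k]$ is \emph{admissible} if it has length $\ell+mb$ with $m\ge1$ and, for $0\le j<m$, its letters in positions $jb+1,\dots,jb+k$ are distinct. Admissible words describe $\ell$-paths in complete $k$-partite $k$-graphs. The next lemma is a form of the flexibility of such paths used by K\"uhn, Mycroft, and Osthus~\cite{KMO}.

\begin{lemma}\label{lem:words}
Let $b\nmid k$, and let $w,w'$ be permutations of $[k]$, written as words. For some $M\ge1$ there is an admissible concatenation of $1+Mb$ permutations, the first being $w$ and the last $w'$.
\end{lemma}

\begin{proof}
Two such words can be glued along a common permutation. So we may assume that $w'$ arises from $w$ by exchanging the letters in positions $p$ and $p+1$. As $b\nmid k$, we have $b\ge2$, and there is $j\in\{0,1\}$ with $b\nmid jk+p$. Write $1+j$ copies of $w$ followed by $b-j$ copies of $w'$. The only $k$ consecutive letters containing a repetition are those in positions $jk+p+1,\dots,jk+p+k$. Hence the word is admissible.
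\end{proof}

The \emph{label} of $y\in V^\ell$ is the set $c(y):=\{r\in\Z_h:(y,r)\in S\}$. Passing to a subsequence, we assume that the proportion of tuples with each label converges.

A \emph{pattern} on $A\subseteq[k]$ assigns a label to each $\ell$-tuple of distinct elements of $A$. Every $x\in V^k$ induces the pattern $\omega_x:F\mapsto c(x|_F)$ on $[k]$. A pattern on $[k]$ is \emph{clean} if, for every ordering of $[k]$, the label of the tail is the label of the head shifted by $1$. As $o(n^k)$ arcs enter or leave $S$,
\begin{equation}\label{eq:clean}
\text{all but $o(n^k)$ ordered edges induce clean patterns.}
\end{equation}
If $b\nmid k$, then $h=1$ and shifting has no effect. Following the words of Lemma~\ref{lem:words}, we see that
\begin{equation}\label{eq:const}
\text{if $b\nmid k$, then every clean pattern is constant.}
\end{equation}
If one label has limiting proportion $1$, then it is non-empty, and it is invariant under shifts by~\eqref{eq:clean}. It therefore equals $\Z_h$. Hence
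\begin{equation}\label{eq:two}
\text{if $S$ is not full, then two labels have positive limiting proportion.}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:connect}: degenerate setting}

Consider Theorem~\ref{thm:main}(i). By~\eqref{eq:full} and~\eqref{eq:two}, it suffices to show that two independent uniformly random $\ell$-tuples have the same label with probability $1-o(1)$.

First let $b\nmid k$, and suppose that $\Q$ covers $\ell$-sets $A,A'$ with $a:=|A\setminus A'|\ge1$. Order $A$ and $A'$ in any way, and let $\lambda\ne\lambda'$ be labels. The $\Q$-set
$$\{x:c(x|_A)=\lambda,\ c(x|_{A'})=\lambda'\}$$
contains $o(n^k)$ ordered edges, by~\eqref{eq:clean} and~\eqref{eq:const}. By denseness it has size $o(n^k)$. So resampling any $a$ prescribed entries of a random $\ell$-tuple preserves its label with probability $1-o(1)$. If instead $i>\ell$, the same holds with $a=1$. Indeed, every $(\ell+1)$-set lies in $\Omega(n^{k-\ell-1})$ edges, so only $o(n^{\ell+1})$ such sets contain two differently labelled tuples. In either case, at most $\ell$ resamplings produce an independent tuple.

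Now let $b\mid k$. After permuting $[k]$, the family $\Q$ covers the positions of the head and those of the tail. As above, denseness and~\eqref{eq:clean} show that in all but $o(n^k)$ members of $V^k$, edges or not, the label of the tail is that of the head shifted by $1$. Apply this $h$ times along a random sequence of $\ell+k$ vertices. Its first and last $\ell$-tuples are independent, and have the same label with probability $1-o(1)$.

\smallskip
It remains to treat Theorem~\ref{thm:main}(ii). Here $g=\ell$, and we take $C:=\{y:(y,0)\in G\}$. Lemma~\ref{lem:component} gives (F.1).

For (F.2), choose $r$ such that $P_0:=\{y:(y,r)\in G\}$ has size $\Omega(n^\ell)$, and choose $j$ with $h\le j<2h$ and $r+j=0$ in $\Z_h$. Let $X_1,\dots,X_k$ have size at least $\gamma n$. Form a list of $(j+1)b$ sets, consisting of copies of $V$ followed by $X_1,\dots,X_k$. Cut it into $j+1$ consecutive groups of $b$ sets, and let $Y_0,\dots,Y_j\subseteq V^b$ be their products. For $0\le a\le j$, let $E_a$ be the set of ordered edges in $P_a\times Y_a$, and let $P_{a+1}$ be the set of their tails $y$ with $(y,r+a+1)\in G$. Since $\Q$ covers an $\ell$-set and all singletons,
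$$|E_a|\ge d|P_a|(\gamma n)^b-o(n^k).$$
Only $o(n^k)$ arcs leave $G$, and in-degrees are at most $n^b$. Therefore $|P_{a+1}|\ge d\gamma^b|P_a|-o(n^\ell)$. Thus $|E_j|\ge\beta n^k$ for some $\beta>0$ independent of the sets $X_1,\dots,X_k$. By construction $P_j\subseteq C\cap(X_1\times\dots\times X_\ell)$, so $E_j\subseteq D\cap(X_1\times\dots\times X_k)$. This is (F.2).

In particular $|C|=\Omega(n^\ell)$. As $i>\ell$, any vertex $v$ and any $y\in C$ avoiding $v$ lie together in $\Omega(n^{k-\ell-1})$ edges. This gives (F.3). \qed

\subsection{Proof of Lemma~\ref{lem:connect}: sharp setting}

Here $\Q=\Q_\ell$. Suppose that $S$ is not full, and fix two labels $\lambda_1,\lambda_2$ as in~\eqref{eq:two}. We show that $d\le2^{-f}$ and, in the setting of Theorem~\ref{thm:below}, that $e(H)\le(s^N+(1-s)^N+o(1))\binom nk$. By~\eqref{eq:full}, this will complete the proof.

A \emph{face} is an $\ell$-subset of $[k]$. A \emph{base} is a subset of $[k]$ of size $\ell$ if $b\nmid k$, and of size $k-1$ if $b\mid k$. A clean pattern is determined by its restriction to any base. For $b\nmid k$ this is~\eqref{eq:const}. For $b\mid k$, any ordering of $[k]$ can be rotated by a multiple of $b$ so that its head lies in the base.

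Let $M$ be the number of patterns on a face. Fix a small constant $0<\tau<\min\{d/2,1/M\}$ and put $\theta:=\tau^{N+2}$. Constants in $O(\cdot)$ will not depend on $\tau$.

\subsubsection*{Regularisation}
We use the energy increment argument in the form given by Tao~\cite{Tao}. A partition $\mathcal R$ of $V^{\ell-1}$ divides each of $V^\ell$ and $V^k$ into \emph{cells}, according to the parts that contain the ordered $(\ell-1)$-subtuples. For a pattern $\sigma$ on $[\ell]$ and $y\in V^\ell$, let $p_\sigma(y)$ be the proportion of tuples in the cell of $y$ that induce $\sigma$. The energy $\sum_\sigma\Ex\, p_\sigma^2$ lies in $[0,1]$. A refinement, with proportions $p'_\sigma$, increases it by $\sum_\sigma\Ex(p'_\sigma-p_\sigma)^2$. So after at most $\theta^{-2}$ refinements we reach a partition $\mathcal R$ with a bounded number $m$ of parts, such that no refinement with at most $(mM)^{k^\ell}$ parts increases the energy by more than $\theta^2$.

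For $x\in V^k$, a face $A$, and a pattern $\sigma$ on $A$, write $p_A(\sigma)$ for the corresponding proportion in the cell of $x|_A$; this is a function of $x$. Let $x$ be uniformly random. For every union $Y$ of cells of $V^k$, every family $\mathcal A$ of faces, and all patterns $\sigma_A$ on them,
\begin{equation}\label{eq:count}
\Big|\Prob\big(x\in Y\text{ and }\omega_x|_A=\sigma_A\text{ for all }A\in\mathcal A\big)-\Ex\Big[1_Y\prod_{A\in\mathcal A}p_A(\sigma_A)\Big]\Big|\le N\theta.
\end{equation}
To see this, replace the indicators by the proportions one face $A$ at a time, fixing the entries outside $A$. The other factors are determined by the parts containing the $(\ell-1)$-subtuples and by the patterns on the other faces. Each of these data ignores some entry in $A$. So the product of the other factors is constant on the cells of a refinement of $\mathcal R$ with at most $(mM)^{k^\ell}$ parts. By the Cauchy--Schwarz inequality, the replacement costs at most $\theta$.

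Given $x$, call $\sigma$ \emph{available} on $A$ if $p_A(\sigma)\ge\tau$. Every face has an available pattern. Let $\Omega_x$ be the set of clean patterns whose restrictions to all faces are available.

\begin{claim}\label{clm:extend}
All but $O(\tau)n^k$ tuples $x$ have the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item For every base $T$, every choice of available patterns on the faces in $T$ extends to some $\omega\in\Omega_x$, and $\prod_{A\not\subseteq T}p_A(\omega|_A)\ge d-\tau$.
\item For every $\ell$-tuple $F$ of distinct elements of $[k]$ and each $j\in\{1,2\}$, some $\omega\in\Omega_x$ has $\omega(F)=\lambda_j$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $T$ and patterns $(\sigma_A)_{A\subseteq T}$. Let $\pi(x):=\prod_{A\not\subseteq T}p_A(\omega|_A)$ if they have a clean extension $\omega$, and $\pi(x):=0$ otherwise. Let $Y$ be the set of $x$ for which all $\sigma_A$ are available but $\pi(x)<d-\tau$. It is a union of boundedly many cells. Within one cell, the tuples inducing $(\sigma_A)_{A\subseteq T}$ form a $\Q_\ell$-set, up to a permutation of $[k]$. Denseness, \eqref{eq:clean}, and~\eqref{eq:count} give
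$$\tau^{N+1}\Prob(Y)\le\Ex\Big[1_Y\,(d-\pi)\prod_{A\subseteq T}p_A(\sigma_A)\Big]\le2N\theta+o(1).$$
So $\Prob(Y)=O(\tau)$. If $\pi(x)\ge d-\tau\ge\tau$, then $\omega$ is available on the remaining faces too. A union bound over $T$ and $(\sigma_A)$ proves~(a).

Let $W_\lambda$ be the set of $y\in V^\ell$ such that some $\sigma$ with $p_\sigma(y)\ge\tau$ gives $(1,\dots,\ell)$ the label $\lambda$. If $x$ satisfies~(a) and has its head in $W_\lambda$, then its tail is in $W_{\lambda+1}$. Apply this $k$ times along a random sequence of $\ell+kb$ vertices. Its first and last $\ell$-tuples are independent, and $h\mid k$. Hence $\Prob(W_\lambda)(1-\Prob(W_\lambda))=O(\tau)$. For $\lambda\in\{\lambda_1,\lambda_2\}$, the probability $\Prob(W_\lambda)\ge\Prob(c(y)=\lambda)-M\tau$ is bounded away from zero independently of $\tau$. Thus $\Prob(W_\lambda)=1-O(\tau)$. Together with~(a), this proves~(b).
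\end{proof}

Fix $x$ as in the claim. As in the tight case treated in~\cite{APS2}, the constants will come from the inequality of arithmetic and geometric means.

\subsubsection*{The case $b\nmid k$ or $\ell=k-1$}
Here the bases are the faces, so distinct clean patterns differ on every face. For clean $\omega$ put $z_\omega:=\prod_Ap_A(\omega|_A)^{1/N}$. Then
$$\sum_\omega z_\omega\le\frac1N\sum_A\sum_\omega p_A(\omega|_A)\le1.$$
Multiplying the $N$ inequalities in~(a) gives $z_\omega\ge s_\tau:=(d-\tau)^{1/(N-1)}$ for all $\omega\in\Omega_x$. Also $|\Omega_x|\ge2$ by~(b). Hence $s_\tau\le1/2$, and some $z_\omega$ lies in $[s_\tau,1-s_\tau]$. By convexity, $\sum_\omega z_\omega^N\le s_\tau^N+(1-s_\tau)^N$. Averaging over $x$ and using~\eqref{eq:clean} and~\eqref{eq:count}, we obtain
$$k!\,e(H)/n^k\le s_\tau^N+(1-s_\tau)^N+O(\tau).$$
As $\tau$ is arbitrarily small, both required bounds follow.

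\subsubsection*{The case $b\mid k$}
Each $\ell$-tuple of distinct elements of $[k]$ determines a partition $\mathcal B$ of $[k]$ into $h$ \emph{blocks} of size $b$, namely its $h-1$ consecutive segments and its complement. Let $\omega_{\mathcal B}$ be the restriction of $\omega$ to the tuples that determine $\mathcal B$. If $\omega$ is clean and $B\in\mathcal B$, then rotating orderings shows that $\omega_{\mathcal B}$ is determined by the restriction of $\omega$ to the face $[k]\setminus B$.

We claim that $\Omega_x$ is a Cartesian product with respect to the coordinates $\omega_{\mathcal B}$. Let $\omega,\omega'\in\Omega_x$, let $B$ be a $b$-set, and pick $z\in B$. Apply~(a) to $T=[k]\setminus\{z\}$, using $\omega'$ on the face $[k]\setminus B$ and $\omega$ on the other faces in $T$. Each partition has exactly one block containing $z$. So the resulting member of $\Omega_x$ agrees with $\omega'$ on the partitions containing $B$, and with $\omega$ on all others. Do this for each block of a given partition $\mathcal B$ in turn, always using the previous result in place of $\omega'$. We obtain a member of $\Omega_x$ that agrees with $\omega'$ on $\mathcal B$ and with $\omega$ elsewhere. This proves the claim.

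By~(b), each factor of the product has at least two elements. Keep two in each, and choose $\omega$ uniformly from the resulting product. If $P$ partitions contain any given block, then $\omega|_A$ is uniform on $2^P$ distinct patterns, for every face $A$. Their proportions sum to at most $1$, so the geometric mean of $p_A(\omega|_A)$ is at most $2^{-P}$. Taking the geometric mean of~(a) with $T=[k-1]$ yields
$$d-\tau\le2^{-P\binom{k-1}{\ell-1}}=2^{-f}.$$
The equality holds because both exponents count partitions with a marked block avoiding $k$. Hence $d\le2^{-f}$. \qed

\section{The absorbing-path lemma}

Our absorbers exchange each new vertex for an old one, and then insert the old vertices into a complete $k$-partite subgraph. For tight cycles this idea goes back to Polcyn and Reiher, and is used in~\cite{APS1}.

\subsection{Absorbers}

\begin{lemma}\label{lem:gadget}
There are admissible words $z$ and $z^+$, of lengths at least $2\ell$ and congruent to $\ell$ modulo $q$, that both begin and end with $1\,2\cdots\ell$, and such that each letter of $[q]$ occurs once more in $z^+$ than in $z$, while all other letters occur equally often.
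\end{lemma}

\begin{proof}
If $b\mid k$, take one and two copies of $1\cdots k$, respectively, followed by $1\cdots\ell$.

Let $b\nmid k$ and $w:=(\ell+1)\cdots k\,1\cdots\ell$. Use Lemma~\ref{lem:words} to pass from $w$ to $1\cdots k$. Append the letters $1\cdots b$; the word stays admissible and ends with a permutation. Use Lemma~\ref{lem:words} again to return to $w$. For some $M\ge1$, the result contains each letter $1+Mb$ times, plus one extra occurrence of each letter of $[b]$. Compare it with $1+Mb$ copies of $w$. Deleting the first $b$ letters from these two words gives $z^+$ and $z$.
\end{proof}

A \emph{$t$-box} in $F\subseteq V^r$ is an array $(x_j^a)_{j\in[r],a\in[t]}$ of distinct vertices such that $(x_1^{a_1},\dots,x_r^{a_r})\in F$ for all $a_1,\dots,a_r$. Applying Jensen's inequality in each coordinate gives the standard estimate:
\begin{equation}\label{eq:box}
\text{if $|F|\ge\delta n^r$, then $F$ contains at least $\delta^{t^r}n^{rt}-O(n^{rt-1})$ $t$-boxes.}
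\end{equation}

Let $t$ be the length of $z^+$. Given a $t$-box in $D$, replace the occurrences of each letter $j$ in $z$ and in $z^+$ by distinct vertices $x_j^a$. We can do this by a fixed rule so as to obtain $C$-paths $P$ and $P^+$ with the same ends and with
$$V(P^+)\setminus V(P)=\{u_1,\dots,u_q\},\qquad V(P)\subseteq V(P^+),\qquad\text{where }u_j:=x_j^1.$$
Next, given a $2$-box in $D_v$, consider the sequence
\begin{equation}\label{eq:vpath}
x_1^1,\dots,x_{k-1}^1,\;v,\;x_1^2,\dots,x_g^2.
\end{equation}
Any $k$ consecutive vertices in it form an edge, and its order $k+g$ is congruent to $\ell$ modulo $q$. By the definition of $D$ it is a $C$-path, and its ends avoid $v$. If the box also lies in $D_u$, then $v$ may be replaced by $u$.

An \emph{absorber} for $(v_1,\dots,v_q)\in V^q$ is a tuple of $m:=kt+q(2k-2)$ distinct vertices, consisting of a $t$-box in $D$ and, for each $j\in[q]$, a $2$-box in $D_{u_j}\cap D_{v_j}$. Its \emph{pieces} are the path $P$ and the $q$ paths~\eqref{eq:vpath} through $u_1,\dots,u_q$. These are disjoint $C$-paths, determined by the $m$-tuple alone. Suppose that $v_1,\dots,v_q$ are distinct and lie outside the pieces. Replacing each $u_j$ by $v_j$, and $P$ by $P^+$, adds exactly these $q$ vertices and preserves all ends.

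\subsection{Proof of Lemma~\ref{lem:absorb}}

Call $u$ and $v$ \emph{partners} if $|D_u\cap D_v|\ge\eta^2n^{k-1}/9$; each vertex is its own partner. Let $a:=\lceil2/\eta\rceil$. Since $a\eta-\binom a2\eta^2/9>1$, (F.3) shows that any $a$ vertices include two distinct partners. Choose $\gamma>0$ with
\begin{equation}\label{eq:gamma}
2a\gamma(m+L)\le\min\{\kappa,\ \xi/2,\ \eta/(2k)\}.
\end{equation}
Let $Z$ be the set of vertices with fewer than $\gamma n$ partners. Then $|Z|\le a\gamma n$, as otherwise we could greedily pick $a$ vertices of $Z$ no two of which are partners.

Let $v_1,\dots,v_q\notin Z$. Apply (F.2) with $X_j$ the set of partners of $v_j$ for $j\le q$, and $X_j=V$ for $j>q$. By~\eqref{eq:box}, the tuple $(v_1,\dots,v_q)$ has at least $c_1n^m$ absorbers, where $c_1>0$ does not depend on the tuple.

Let $\theta:=\min\{c_1/(16m^2),\,a\gamma/(2q+2)\}$, and select each $m$-tuple independently with probability $\theta n^{1-m}$. By the inequalities of Chernoff and Markov, the following hold simultaneously with positive probability:
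\begin{itemize}
\item at most $2\theta n$ tuples are selected;
\item each member of $(V\setminus Z)^q$ has at least $c_1\theta n/2$ selected absorbers;
\item at most $2m^2\theta^2n$ pairs of selected tuples intersect.
\end{itemize}
Discard all tuples that meet another one or are not absorbers. Every member of $(V\setminus Z)^q$ retains at least $\mu n$ absorbers, where $\mu:=c_1\theta/4$. The remaining absorbers have at most $a\gamma n$ pieces in total.

Next, put each vertex of $Z$ that is not on a piece on its own path~\eqref{eq:vpath}, with the box avoiding $Z$ and all earlier paths. We now have at most $2a\gamma n$ disjoint $C$-paths, each of order at most $m$. Join them one after another, using (F.1), into a single $C$-path $A$. By~\eqref{eq:gamma}, at most $\min\{\kappa,\xi/2,\eta/(2k)\}n$ vertices are used or forbidden at any time. So the boxes exist by (F.3) and~\eqref{eq:box}, the connections exist by (F.1), and $|V(A)|\le\kappa n$.

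Finally, let $U$ be as in the lemma. It avoids $Z$, since $Z\subseteq V(A)$. Split $U$ into $q$-tuples and absorb them with distinct absorbers. \qed

\section{The path-cover lemma}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
It suffices to find a $C$-path of order $\Omega(n)$ in every set $X$ of at least $\zeta n$ vertices, with a constant independent of $X$. We can then remove such paths one by one.

Choose disjoint $X_1,\dots,X_k\subseteq X$ of size at least $\zeta n/(2k)$. By (F.2), their product contains $\beta n^k$ members of $D$. A \emph{line} is a maximal set of $k$-tuples that agree outside one given coordinate. As long as some line contains at least one but fewer than $\beta n/(2k)$ of our tuples, delete them. There are $kn^{k-1}$ lines, so a non-empty family $D'$ survives.

Start with a member of $D'$, and replace its entries in the cyclic order $1,2,\dots,k,1,\dots$ by unused vertices, staying in $D'$. This is possible until $\beta n/(2k)$ vertices have been used. List the vertices in order of appearance. Any $k$ consecutive ones, sorted by the sets $X_j$, form a member of $D'$. Delete fewer than $bk$ vertices from the end, so that the order becomes congruent to $\ell$ modulo $bk$. Both ends are now heads of members of $D$, and we have a $C$-path.
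\end{proof}

\section{Constructions}\label{sec:constructions}

Suppose first that $\Q$ is not spanning. Take all $k$-sets meeting a fixed set $Y$ of $\lfloor n/(2k^2)\rfloor$ vertices. This $k$-graph has $\delta_{k-1}=\Omega(n)$. It is $(o(1),1/(2k^2))_\Q$-dense, since some coordinate is unrestricted in every $\Q$-set. Each of its $\ell$-cycles has at most $k|Y|<n/b$ edges, so none is Hamiltonian.

From now on, $\Q$ is spanning and not $\ell$-linking. This implies $\ell\ge2$.

\subsection{Random labellings}

The remaining constructions label small sets at random, as do those in~\cite{LMM,APS1,APS2}. They have the following form. The vertices are divided into boundedly many types. Each $\ell$-set independently receives a random \emph{value}, namely a labelling of its orderings from a bounded set. Whether $k$ vertices form an edge is decided by their types and by the values of their $\ell$-subsets.

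\begin{lemma}\label{lem:random}
Asymptotically almost surely, the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item For $1\le j<k$, the degree of every $j$-set is within $o(n^{k-j})$ of its conditional expectation given the values of its $\ell$-subsets.
\item Suppose that all but $o(n^k)$ tuples $x$ form an edge with conditional probability at least $d$, whatever the values of the sets $x|_A$ with $A$ a covered $\ell$-set. Then the $k$-graph is $(o(1),d)_\Q$-dense.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), group the other $\ell$-sets by their last vertex outside the given $j$-set, in some fixed order of $V$. Changing the values in one group alters the degree by at most $n^{k-j-1}$. The bounded differences inequality and a union bound apply.

Part~(b) follows the argument of~\cite[Lemma~2.1]{APS2}. For a value $\sigma$ and an $\ell$-tuple $y$, let $u_\sigma(y)$ be the indicator that $y$ has value $\sigma$, minus its expectation. By Hoeffding's inequality and a union bound over $2^{\ell n^{\ell-1}}$ choices, asymptotically almost surely
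$$\sum_y u_\sigma(y)\phi_1(y)\cdots\phi_\ell(y)=o(n^\ell)$$
uniformly over all $\{0,1\}$-valued functions $\phi_j$ that ignore the $j$th entry. By multilinearity, this extends to $[0,1]$-valued functions.

The indicator that $x$ is an ordered edge in a given $\Q$-set $K$ is a bounded sum of products. The factors are indicators of types, of the sets $G_Q$, and of one value for each $\ell$-set $A\subseteq[k]$. If $A$ is not covered, then every other factor ignores some entry in $A$. So in the sum over $x$ we may replace the indicator for $A$ by its expectation, at a cost of $o(n^k)$. After doing so for all uncovered $A$, we are left with the sum over $x\in K$ of the conditional probabilities in~(b).
\end{proof}

If $b\nmid k$, a \emph{joint} is an $\ell$-set, and the joints inside a $k$-set form a single \emph{class}. If $b\mid k$, a joint is a set of $h-1$ disjoint blocks of size $b$. Each partition of a $k$-set into $h$ blocks then gives a class of $h$ joints, obtained by omitting one block. In both cases:
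\begin{itemize}
\item the classes of a $k$-set partition the joints inside it;
\item along an $\ell$-cycle, consecutive edges meet in a joint, and the two joints at an edge lie in one class;
\item each class of a $k$-tuple has at most one joint on a covered set of positions, as $\Q$ is not $\ell$-linking.
\end{itemize}

\subsection{A covering obstruction}\label{sec:c1}

Let $i\le\ell$. Fix a set $Z$ of $i+1$ vertices and a positive probability distribution on it. Each joint whose vertex set $J$ does not contain $Z$ independently receives a label from this distribution, conditioned on $Z\setminus J$. A $k$-set is an edge if it does not contain $Z$ and the label is constant on each of its classes. For $i=1$ and tight cycles, this is the construction of~\cite{APS1,APS2}.

All joints along an $\ell$-cycle have the same label $z$, and the cycle then misses the vertex $z$. So there is no Hamilton $\ell$-cycle. By Lemma~\ref{lem:random}(b), the $k$-graph is $(o(1),d)_\Q$-dense for some $d>0$.

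Now extend an $i$-set $I$ by $k-i$ vertices outside $Z$. Each class has at most one joint inside $I$, and every label in the non-empty set $Z\setminus I$ is allowed on all joints. So we get an edge with conditional probability $\Omega(1)$. By Lemma~\ref{lem:random}(a), $\delta_i=\Omega(n^{k-i})$.

\subsection{A space obstruction}\label{sec:c2}

Let $b\mid k$, and suppose that $\Q$ covers no $\ell$-set. Split $V$ into nearly equal parts $V_1,\dots,V_{2k}$. The labels are the sets $J\subseteq[2k]$ of size $h+1$ that contain $1$. Put $V_J:=\bigcup_{j\in J}V_j$. As $(h+1)b\le3k/2$, we have $|V_J|<n/b$. Each joint independently receives a uniformly random label among those $J$ for which $V_J$ meets all its blocks. A $k$-set is an edge if the label is constant on each of its classes.

Every class has a label allowed on all its joints, so the $k$-graph is $(o(1),d)_\Q$-dense for some $d>0$. Extend a $(k-1)$-set by a vertex of $V_1$. Each class has exactly one joint avoiding the new vertex, and its label is allowed on the whole class. Hence $\delta_{k-1}=\Omega(n)$. A Hamilton $\ell$-cycle would consist of $n/b$ disjoint blocks all meeting the same set $V_J$, which is impossible.

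\subsection{A divisibility obstruction}\label{sec:c3}

Let $b\mid k$. Give each \emph{sequence} of $h-1$ disjoint blocks an independent uniform label $\chi\in\Z_h$. A $k$-set is an edge if
$$\chi(B_2,\dots,B_h)=\chi(B_1,\dots,B_{h-1})+1$$
for each of its ordered partitions $(B_1,\dots,B_h)$ into blocks.

The rotations of one ordered partition give $h$ equations in $h$ labels, one for each joint of a class. Any value of one of these labels extends to a solution, and no other equation for this $k$-set involves them. At most one of them lies on a covered set of positions, and exactly one lies inside a given $(k-1)$-subset. By Lemma~\ref{lem:random}, the $k$-graph is $(o(1),d)_\Q$-dense for some $d>0$, and $\delta_{k-1}=\Omega(n)$. The label increases by $1$ at each edge of an $\ell$-cycle. So the order of every $\ell$-cycle is divisible by $hb=k$.

\section{Proofs of the main results}\label{sec:proofs}

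\subsection{Existence of Hamilton cycles}

Suppose that a positive assertion of Theorem~\ref{thm:main}, \ref{thm:sharp}, or~\ref{thm:below} is false. Then there is a sequence of counterexamples with $n\to\infty$ and $\rho\to0$. By Lemma~\ref{lem:connect} we may assume that it has a frame $C$. Moreover, either $C$ is aperiodic and $b\mid n$, or $q\mid n$. Let $A$ and $\mu$ be given by Lemma~\ref{lem:absorb} with $\kappa=\xi/2$.

For each pair of ends and each residue provided by (F.1), at least $\xi n/2$ of the connecting paths have no inner vertex in $A$. Put each vertex outside $A$ into a reservoir $R$ independently with probability $\mu/3$. By Chernoff's inequality, we may fix $R$ so that $|R|\le\mu n/2$ and, for each such pair and residue, $\Omega(n)$ of these paths have all their inner vertices in $R$.

Apply Lemma~\ref{lem:cover} to $V\setminus(V(A)\cup R)$ with $\zeta=\mu/2$. Join $A$ and the boundedly many resulting paths into an $\ell$-cycle, using disjoint connections through $R$. Let all connections but the last have $0$ edges modulo $h$, and let the last have $n/b$ edges modulo $h$. This is possible, since either $C$ is aperiodic or $h\mid n/b$.

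The order of this cycle is congruent to $n$ modulo $q$, and it misses at most $\mu n$ vertices. The path $A$ absorbs them, producing a Hamilton $\ell$-cycle. This is a contradiction.

\subsection{Optimality}

In Theorem~\ref{thm:main}(ii), failure for $k\nmid n$ is shown in \S\ref{sec:c3}. In part~(iii), families that are not spanning were treated at the start of \S\ref{sec:constructions}. Any other family in part~(iii) is not $\ell$-linking. If $i\le\ell$, then \S\ref{sec:c1} applies. If $i>\ell$, then $b\mid k$ and $\Q$ covers no $\ell$-set, so \S\ref{sec:c2} applies.

For Theorem~\ref{thm:sharp}, use \S\ref{sec:c1} with $\Q=\Q_\ell$, $i=1$, and the uniform distribution. In a $k$-tuple avoiding $Z$, each class has exactly one joint on a covered set, and there are $f$ other joints in total. The conditional probability in Lemma~\ref{lem:random}(b) is therefore $2^{-f}$.

For Theorem~\ref{thm:below}, use the same construction with probabilities $s$ and $1-s$. There is a single class, of $N$ joints, so the $k$-graph is $(o(1),s^{N-1})_{\Q_\ell}$-dense. Up to $o(1)$, the vertices outside $Z$ have relative degree $s^N+(1-s)^N$, and the two vertices of $Z$ have relative degrees $s^{\binom{k-1}\ell}$ and $(1-s)^{\binom{k-1}\ell}$. In particular, it has $(s^N+(1-s)^N+o(1))\binom nk$ edges, minimum $1$-degree $\Omega(n^{k-1})$, and no Hamilton $\ell$-cycle. \qed

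\end{document}
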